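\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gp}{\mathsf{p}}
\newcommand{\gq}{\mathsf{q}}
\newcommand{\gm}{\mathsf{m}}
\newcommand{\gn}{\mathsf{n}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\psu}{\mathfrak{psu}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\large The unitary dual of $\su(\gp,\gq|\gm)$ via chiral modules:\\ a short proof of the G\"unaydin--Volin classification}

\vspace{1em}
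Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1em}
\noindent{\bf Abstract:} We give a short and self-contained proof of the classification, due to G\"unaydin and Volin, of all irreducible unitary representations of the Lie superalgebra $\su(\gp,\gq|\gm)$. Every highest weight on their list splits into a left chiral weight, a right chiral weight and a sum of doubleton weights, so the problem reduces to one family of chiral modules. On each $\gl(\gq)$-type of such a module, the invariant Hermitian form is the ordinary Fock form times a product of linear factors. This follows from a single induction on the degree, and it settles the continuous and the isolated representations together. The proof uses only the Poincar\'e--Birkhoff--Witt theorem and the basic facts about finite-dimensional $\gl(\gq)$-modules. It needs no Howe duality, Capelli identity, Casimir or Dirac operator, and no prior knowledge of the unitary representations of $\su(\gp,\gq)$.

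\section*{Notations}
\begin{tabular}{rl}
Blocks of indices: & $L<F<R$, of sizes $\gp,\gm,\gq$\\
Generic index: & $i,j,\ldots$\\
Indices in $L$, in $F$, in $R$: & $\dot\alpha$;\quad $a$;\quad $\alpha,\rho,\sigma$ \quad (each block is numbered from $1$)\\
Parity: & $|i|=1$ on $F$, and $|i|=0$ on $L\cup R$\\
Conjugation sign: & $s_i=-1$ on $L$, and $s_i=+1$ on $F\cup R$\\
Weight (eigenvalues of $\E_{ii}$): & $[\nu_L;\lambda;\nu_R]$; a single number in a slot is repeated along the block\\
Proper partition of length $\gn$: & integers $\mu^1\geq\ldots\geq\mu^{\gn}=0$\\
Height and size of a partition: & $h_\mu$ (number of non-zero parts), $|\mu|$ (sum of the parts)\\
Invariant form, Fock form: & $\la\cdot,\cdot\ra$, $(\cdot,\cdot)$, both antilinear in the first argument
\end{tabular}

\tableofcontents

\section{Introduction}

Unitary representations of $\su(\gp,\gq|\gm)$ first drew attention because the case $\gp=\gq=2$ is the superconformal algebra in four dimensions. For this case the positive energy representations were determined by Flato and Fronsdal \cite{FF} and by Dobrev and Petkova \cite{DP}. In general rank, Gould and Zhang \cite{GZ} treated the compact real form and Furutsu and Nishiyama \cite{FN} the integer weights. Jakobsen \cite{J94} addressed arbitrary weights, but his list misses some representations, as was pointed out in \cite{GV}.

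The complete answer is due to G\"unaydin and Volin \cite[Theorem 6]{GV}. An irreducible unitary representation is labelled by three partitions $\mu_L,\tau,\mu_R$ and two real numbers $\beta_L,\beta_R$. Unitarity imposes one condition on $(\mu_L,\beta_L)$, a similar one on $(\mu_R,\beta_R)$, and none on $\tau$. The hard part is to show that these conditions are sufficient. In \cite{GV} this is done inside a deformed Fock space with an indefinite metric. Two more proofs appeared in 2026. Schmidt \cite{S} uses an algebraic Dirac operator together with the unitary highest-weight modules of the even subalgebra. Gould, Pulemotov, Rasmussen and Zhang \cite{GPRZ} combine Howe duality with a quadratic invariant.

The aim of this paper is to prove the same theorem without any of these tools. The conditions on the left and on the right are independent, which suggests looking for each representation inside a tensor product whose factors carry the labels $(\mu_L,\beta_L)$, $\tau$ and $(\mu_R,\beta_R)$ separately. The middle factor comes from ordinary oscillators, and the outer two are mirror images of each other. This leaves only the highest weights $[0;0;\nu]$, which we call chiral. For them the invariant form can be computed exactly in about a page.

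Section~\ref{sec:defs} fixes the definitions and shows that irreducible unitary representations have a highest weight. Section~\ref{sec:nec} derives the necessary conditions. Both sections streamline known arguments \cite{FN,GV} and are included to make the proof complete. Section~\ref{sec:chiral} contains the main step, the formula for the invariant form on chiral modules. For $\gm=0$ this formula is due to Nakahama \cite{N}, who obtained it analytically; we prove it from scratch. Section~\ref{sec:suff} puts the factors together and arrives at the classification, Theorem~\ref{th:main}. Section~\ref{sec:concl} compares the proof with earlier ones, and the appendix illustrates it on the superconformal algebra.

\section{\label{sec:defs}Definitions and basic properties}

\subsection{Gradings and unitarity}

Let $\gp,\gq\geq0$ with $\gp+\gq\geq1$, and let $\gm\geq1$. The ordered set of indices consists of three consecutive blocks $L,F,R$ of sizes $\gp,\gm,\gq$. The indices in $F$ are odd and the others are even. We put $s_i=-1$ for $i\in L$ and $s_i=1$ otherwise. The superalgebra $\gl=\gl(\gp|\gm|\gq)$ and its antilinear $*$-operation are defined by
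\begin{equation}\label{eq:gl}
[\E_{ij},\E_{kl}]=\delta_{jk}\E_{il}-(-1)^{(|i|+|j|)(|k|+|l|)}\delta_{li}\E_{kj}\,,\qquad \E_{ij}^*=s_is_j\,\E_{ji}\,.
\end{equation}
All brackets are supercommutators, and $*$ extends to the enveloping algebra by $(zz')^*=z'^*z^*$. The $*$-algebra $\su(\gp,\gq|\gm)$ is the supertraceless part $\fsl\subset\gl$ with this operation. Our order of indices is the one called the $\su(\gp,\!|\gm|\gq)$ grading in \cite{GV}.

A Hermitian form on a module is \emph{invariant} if $\la Xu,w\ra=\la u,X^*w\ra$. A \emph{unitary representation} is an $\fsl$-module with a positive-definite invariant form. As in \cite[Section 2.1]{GV}, the Cartan subalgebra is taken to act diagonalisably. Nothing is assumed about multiplicities.\footnote{If modules are required to be $\ZZ_2$-graded, everything below holds up to reversal of parity.}

Let $\fn^+$ and $\fn^-$ be spanned by the $\E_{ij}$ with $i<j$ and $i>j$ respectively. A \emph{highest-weight vector} is a non-zero weight vector annihilated by $\fn^+$. A weight of $\fsl$ is a weight of $\gl$ taken modulo the shifts $[t;-t;t]$.

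Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem we use two textbook facts about $\gl(\gq)$. Call $\nu\in\mathbb{R}^\gq$ dominant if all $\nu_\alpha-\nu_{\alpha+1}\in\ZZ_{\geq0}$. First, every dominant $\nu$ is the highest weight of a finite-dimensional irreducible module $V_\nu$ with a scalar product for which $\E_{\alpha\rho}^\dagger=\E_{\rho\alpha}$. Second, every finite-dimensional module with such a scalar product is an orthogonal sum of modules of this kind.

\subsection{Irreducible unitary representations have a highest weight}

For $i\in L\cup R$ and $a\in F$, consider the Cartan element $\Hh_{ia}=s_i(\E_{ii}+\E_{aa})=[\E_{ia},\E_{ia}^*]$ of $\fsl$. In a unitary representation
\begin{equation}\label{eq:H}
\la u,\Hh_{ia}u\ra=\|\E_{ia}u\|^2+\|\E_{ai}u\|^2\geq0\,.
\end{equation}

\begin{proposition}\label{pr:hw}
A non-zero unitary representation is irreducible if and only if it is generated by a highest-weight vector. This vector is then unique up to a scalar, and its weight determines the representation up to unitary equivalence.
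\end{proposition}

\begin{proof}
We first show that any non-zero unitary representation contains a highest-weight vector. Each even $\E_{ij}$ with $i<j$ lowers the eigenvalue of one of the operators \eqref{eq:H} by one. Indeed, take $\Hh_{ia}$ if $i\in L$, take $\Hh_{ja}$ if $i,j\in R$, and take $\Hh_{\alpha j}$ or $\Hh_{\dot\alpha i}$ if $i,j\in F$. So every weight vector is annihilated by a power of $\E_{ij}$. The odd $\E_{ij}$ square to zero. Consequently, only finitely many PBW monomials in the generators of $\fn^+$ are non-zero on a given weight vector $u\neq0$. Give $\E_{ij}$ the degree $j-i$, and choose among these monomials one of maximal degree, $z$. For $i<j$ the product $\E_{ij}z$ is a combination of PBW monomials of higher degree, so $zu$ is a highest-weight vector. If the representation is irreducible, $zu$ generates it.

Conversely, let $U$ be generated by a highest-weight vector $v$ of norm one, so that $U=\CC v+\fn^-U$. Vectors annihilated by $\fn^+$ are orthogonal to $\fn^-U$, and hence are multiples of $v$. By the first paragraph every non-zero submodule contains $v$, so $U$ is irreducible. Finally, PBW reordering expresses $\la zv,z'v\ra=\la v,z^*z'v\ra$ through the weight of $v$ alone, for all $z,z'$ in the enveloping algebra. If $\tilde v$ is another such generator with the same weight, then $zv\mapsto z\tilde v$ is therefore a well-defined unitary equivalence.
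\end{proof}

\subsection{\label{sec:sums}Sums and mirror images of unitary weights}

Call a $\gl$-weight $\Lambda$ \emph{unitary} if there is a $\ZZ_2$-graded $\gl$-module with
\begin{itemize}
\item a positive semi-definite invariant form, for which the even and odd parts are orthogonal, and
\item a homogeneous highest-weight vector $v$ of weight $\Lambda$ and norm one.
\end{itemize}
In this situation, take the submodule generated by $v$ and divide by the radical of its form. By Proposition~\ref{pr:hw}, the result is an irreducible unitary representation of $\su(\gp,\gq|\gm)$ with highest weight $\Lambda$.

\paragraph{Sums.} \emph{A sum of unitary weights is unitary.} Given two modules as above, let $X$ act on their tensor product as $X\otimes1+\Gamma^{|X|}\otimes X$, where $\Gamma$ is the parity operator of the first one. The product form is positive semi-definite, and it is invariant because $\Gamma$ is self-adjoint. The product of the two highest-weight vectors is a highest-weight vector of norm one, and the weights add.

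\paragraph{Mirror images.} Let $i\mapsto i'$ be the order-reversing bijection from the indices of $\gl(\gp|\gm|\gq)$ to those of $\gl(\gq|\gm|\gp)$, and put
\begin{equation}\label{eq:mirror}
\varphi(\E_{ij})=-\E_{j'i'}\quad\text{for even }\E_{ij}\,,\qquad \varphi(\E_{ij})=\sqrt{-1}\,\E_{j'i'}\quad\text{for odd }\E_{ij}\,.
\end{equation}
Transposition changes the sign of commutators and preserves anticommutators, so $\varphi$ is an isomorphism of Lie superalgebras. It commutes with $*$ because $s_{i'}s_{j'}=(-1)^{|i|+|j|}s_is_j$, and it respects $\fsl$ and $\fn^+$. Thus $\varphi$ matches the unitary representations, and the unitary weights, of the two algebras. On weights it reverses the order of the entries and changes their signs.

\section{\label{sec:nec}Necessary conditions for unitarity}

Let $v$ be a highest-weight vector of norm one in a unitary representation. We fix the shift ambiguity of its weight $[\nu_L;\lambda;\nu_R]$ by $\lambda_\gm=0$. All entries are then eigenvalues of self-adjoint elements of $\fsl$, so they are real.

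If $i$ and $i+1$ lie in the same block and $n$ is the eigenvalue of $\E_{ii}-\E_{i+1,i+1}$ on $v$, then the usual $\su(2)$ computation gives $\|\E_{i+1,i}^k v\|^2=k!\,n(n-1)\cdots(n-k+1)$ for all $k$. Hence $n\in\ZZ_{\geq0}$. The weight can therefore be written uniquely as
\begin{equation}\label{eq:weight}
\Lambda=[-\mu_L^\gp,\ldots,-\mu_L^1\,;\ \tau_1,\ldots,\tau_\gm\,;\ \mu_R^1,\ldots,\mu_R^\gq]+[-\beta_L-\tau_1\,;\,0\,;\,\beta_R]\,,
\end{equation}
where $\mu_L,\tau,\mu_R$ are proper partitions of lengths $\gp,\gm,\gq$ and $\beta_L,\beta_R$ are real. If $\gp=0$ or $\gq=0$, the corresponding pair $(\mu,\beta)$ is omitted here and below.

For a proper partition $\mu$ of length $\gn$, we call the pair $(\mu,\beta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\beta>\gn-1\,,\qquad\text{or}\qquad \beta\in\ZZ\ \text{ and }\ h_\mu\leq\beta\leq\gn-1\,.
\end{equation}

\begin{proposition}\label{pr:nec}
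The pairs $(\mu_L,\beta_L)$ and $(\mu_R,\beta_R)$ are admissible.
\end{proposition}

\begin{proof}
The mirror map \eqref{eq:mirror} exchanges the two pairs, so we only treat $(\mu,\beta)=(\mu_R,\beta_R)$. Let $a$ be the last index of $F$. Define $v_0=v$ and $v_\alpha=\E_{\alpha a}v_{\alpha-1}$ for $\alpha=1,\ldots,\gq$ in $R$. Let $k\leq\gq-1$ be maximal with $v_k\neq0$. For $\rho>k$ we have
\begin{equation}\label{eq:chain}
\Hh_{\rho a}v_k=(\beta-k+\mu^\rho)\,v_k\,,\qquad \E_{a\rho}v_k=0\,.
\end{equation}
The first equality is a count of weights. For the second, move $\E_{a\rho}$ to the right until it annihilates $v$. Each bracket $[\E_{a\rho},\E_{\alpha a}]=\E_{\alpha\rho}$ met on the way has $\alpha<\rho$, so it commutes with the remaining factors and annihilates $v$ too.

Taking $\rho=\gq$ in \eqref{eq:chain} and using \eqref{eq:H}, we get $\beta\geq k$. If $k=\gq-1$ we are done, since $h_\mu\leq\gq-1$. Otherwise $v_{k+1}=0$. For $\rho=k+1$, both $\E_{\rho a}$ and $\E_{a\rho}$ then annihilate $v_k$, and so $(\beta-k)+\mu^{k+1}=0$. Both terms are non-negative, whence $\beta=k$ and $h_\mu\leq k$.
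\end{proof}

\section{\label{sec:chiral}Chiral modules and their Hermitian structure}

In this section $\gq\geq1$, the indices $i,j$ run over $L\cup F$, and $\gl(\gq)$ is the span of the $\E_{\alpha\rho}$ with $\alpha,\rho\in R$. Note that
\begin{equation}\label{eq:sign}
s_i=-(-1)^{|i|}\qquad\text{for }i\in L\cup F\,.
\end{equation}
Because of this identity, non-compact bosonic generators and compact fermionic ones will obey the same formulae.

\subsection{Realisation in an ordinary Fock space}

Let $\nu$ be dominant and let $v\in V_\nu$ be a highest-weight vector of norm one. The generators
\[
x_{\alpha i}=\E_{\alpha i}
\]
supercommute with one another. We call $\alpha$ the \emph{row} of $x_{\alpha i}$. The other generators of $\gl$ span a parabolic subalgebra. It acts on $V_\nu$ if we let $\E_{ij}$ and $\E_{i\alpha}$ act by zero. The \emph{chiral module} is the induced $\gl$-module, which by the PBW theorem is
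\[
M_\nu=\CC[x]\otimes V_\nu\,.
\]
Here $\CC[x]$ is the polynomial superalgebra in the $x_{\alpha i}$, which are commuting for $i\in L$ and Grassmann for $i\in F$. The module is generated by the highest-weight vector $v$, whose weight is $[0;0;\nu]$. It carries two Hermitian forms.

The first is the invariant (Shapovalov) form $\la zv,z'v\ra=\omega(z^*z')$, where $\omega(z)$ is the coefficient of $v$ in the weight decomposition of $zv$. Since the weight of $v$ is real, the PBW theorem gives $\omega(z^*)=\overline{\omega(z)}$, so this form is well defined and Hermitian. Distinct weight spaces are orthogonal, and hence so are the even and odd parts of $M_\nu$.

The second is the positive-definite Fock form $(\cdot,\cdot)$. It extends the scalar product of $V_\nu$ and makes $x_{\alpha i}$ adjoint to the left derivative $\partial_{\alpha i}=\partial/\partial x_{\alpha i}$.

Write $e_{\alpha\rho}$ for the action of $\E_{\alpha\rho}$ on the factor $V_\nu$ alone. Then on $M_\nu$
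\begin{subequations}
\begin{align}
\E_{\alpha\rho}&=e_{\alpha\rho}+\sum_i x_{\alpha i}\,\partial_{\rho i}\,,\label{eq:RR}\\
s_i\E_{ij}&=(-1)^{|i||j|}\sum_\rho x_{\rho j}\,\partial_{\rho i}\,,\label{eq:II}\\
x_{\alpha i}^*=s_i\E_{i\alpha}&=\sum_\rho \E_{\rho\alpha}\,\partial_{\rho i}\,.\label{eq:star}
\end{align}
\end{subequations}
In each line the two sides agree on $V_\nu$, so it suffices to compare their brackets with the variables. For the first two lines this is immediate from \eqref{eq:gl}. For the third, the brackets of the two sides with $x_{\sigma j}$ are
\[
\delta_{\alpha\sigma}\,s_i\E_{ij}-s_i(-1)^{|i|}\delta_{ij}\E_{\sigma\alpha}
\qquad\text{and}\qquad
\delta_{\alpha\sigma}(-1)^{|i||j|}\sum_\rho x_{\rho j}\partial_{\rho i}+\delta_{ij}\E_{\sigma\alpha}\,,
\]
and these are equal by \eqref{eq:II} and \eqref{eq:sign}.

By \eqref{eq:RR}, the operator $\E_{\alpha\rho}$ is adjoint to $\E_{\rho\alpha}$ for \emph{both} forms, and
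\begin{equation}\label{eq:Ed}
[\E_{\rho\sigma},\partial_{\alpha i}]=-\delta_{\rho\alpha}\,\partial_{\sigma i}\,.
\end{equation}

\subsection{Signature of the invariant form}

For $d\in\ZZ_{\geq0}^\gq$ put
\begin{equation}\label{eq:c}
c(d)=\prod_{\alpha=1}^{\gq}\ \prod_{k=1}^{d_\alpha}\,(\nu_\alpha+k-\alpha)\,.
\end{equation}

\begin{proposition}\label{pr:norm}
Let $W\subset M_\nu$ be an irreducible $\gl(\gq)$-submodule with highest weight $\nu+d$. Then $d\in\ZZ_{\geq0}^\gq$, and
\begin{equation}\label{eq:norm}
\la u,w\ra=c(d)\,(u,w)\qquad\text{for all }u\in M_\nu,\ w\in W\,.
\end{equation}
\end{proposition}

\begin{proof}
For a monomial $g\in\CC[x]$, let $d(g)_\alpha$ be the number of its factors from row $\alpha$. The vector $gv$ has $\gl(\gq)$-weight $\nu+d(g)$. We prove the following claim by induction on the degree of $g$.

\medskip\noindent
{\it Claim. If $g$ involves only the rows $1,\ldots,\alpha$, and $w\in M_\nu$ satisfies $\E_{\rho\sigma}w=0$ for all $\rho<\sigma\leq\alpha$, then $\la gv,w\ra=c(d(g))\,(gv,w)$.}
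\medskip

For $g=1$ both sides are the coefficient of $v$ in $w$. For $g\neq1$ we may decrease $\alpha$ until row $\alpha$ occurs in $g$, and then, up to a sign, $g=x_{\alpha i}\,g'$. By \eqref{eq:star},
\[
\la gv,w\ra=\sum_\rho\la g'v,\E_{\rho\alpha}\partial_{\rho i}w\ra\,.
\]
There are three kinds of terms.
\begin{itemize}
\item If $\rho>\alpha$, the term vanishes. Indeed $\E_{\alpha\rho}\,g'v=0$, because $\E_{\alpha\rho}v=0$ and row $\rho$ does not occur in $g'$.
\item If $\rho=\alpha$, moving $\E_{\alpha\alpha}$ to the left gives $(\nu_\alpha+d(g)_\alpha-1)\,\la g'v,\partial_{\alpha i}w\ra$.
\item If $\rho<\alpha$, then $\E_{\rho\alpha}w=0$, so $\E_{\rho\alpha}\partial_{\rho i}w=-\partial_{\alpha i}w$ by \eqref{eq:Ed}. There are $\alpha-1$ such terms.
\end{itemize}
Altogether
\[
\la gv,w\ra=(\nu_\alpha+d(g)_\alpha-\alpha)\,\la g'v,\partial_{\alpha i}w\ra\,,\qquad\text{whereas}\qquad (gv,w)=(g'v,\partial_{\alpha i}w)\,.
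\]
By \eqref{eq:Ed}, $\partial_{\alpha i}$ commutes with the $\E_{\rho\sigma}$ for $\rho<\sigma\leq\alpha$. So the induction hypothesis applies to $g'$ and $\partial_{\alpha i}w$, and the claim follows.

Now let $w$ be the highest-weight vector of $W$. We have $M_\nu=\CC[x]v+\sum_{\rho>\sigma}\E_{\rho\sigma}M_\nu$, as one sees by commuting the lowering operators of $\gl(\gq)$ to the left of the variables. For both forms, $w$ is orthogonal to each $\E_{\rho\sigma}M_\nu$ with $\rho>\sigma$, and to each $gv$ with $d(g)\neq d$. Since $(w,w)\neq0$, some monomial has $d(g)=d$, so $d\in\ZZ_{\geq0}^\gq$. The claim with $\alpha=\gq$ covers these monomials, which proves \eqref{eq:norm} for this $w$. Any other vector of $W$ is $zw$ with $z$ in the enveloping algebra of $\gl(\gq)$, and
\[
\la u,zw\ra=\la z^*u,w\ra=c(d)\,(z^*u,w)=c(d)\,(u,zw)\,.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:chiral}
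If $(\mu,\beta)$ is admissible, with $\mu$ of length $\gq$, then the weight $[0;0;\mu^1+\beta,\ldots,\mu^\gq+\beta]$ is unitary.
\end{corollary}

\begin{proof}
Put $\nu_\alpha=\mu^\alpha+\beta$. The part of $M_\nu$ of a given degree in $x$ is a finite-dimensional $\gl(\gq)$-module. So $M_\nu$ is a Fock-orthogonal sum of irreducible $\gl(\gq)$-modules, each with a dominant highest weight $\nu+d$. By Proposition~\ref{pr:norm}, the invariant form is positive semi-definite provided that $c(d)\geq0$ for each of them.

The factors of \eqref{eq:c} in row $\alpha$ are at least $\beta+1-\alpha$. If $\beta>\gq-1$, they are all positive. Otherwise $\beta$ is an integer with $h_\mu\leq\beta\leq\gq-1$, and the rows $\alpha\leq\beta$ still give positive factors. In the remaining rows $\nu_\alpha=\beta$, so dominance of $\nu+d$ gives $d_{\beta+1}\geq\ldots\geq d_\gq\geq0$. If $d_{\beta+1}=0$, these rows contribute no factors and $c(d)>0$. If $d_{\beta+1}>0$, the factor with $\alpha=\beta+1$ and $k=1$ vanishes and $c(d)=0$.
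\end{proof}

\section{\label{sec:suff}Sufficient conditions for unitarity and the classification theorem}

\subsection{Doubletons}

The partition $\tau$ is supplied by the familiar oscillator representations with one colour, known as doubletons \cite{GM}. Take the ordinary Fock space of bosonic oscillators $b_{\dot\alpha},a_\alpha$ and fermionic oscillators $f_a$. Define
\[
(\chi_i,\psi_i)=(b_i,-b_i^\dagger)\,,\quad(f_i^\dagger,f_i)\,,\quad(a_i^\dagger,a_i)\qquad\text{for } i\in L,\ F,\ R\ \text{ respectively}.
\]
Then $[\psi_i,\chi_j]=\delta_{ij}$, $[\psi_i,\psi_j]=[\chi_i,\chi_j]=0$ and $\psi_i^\dagger=s_i\chi_i$. Hence $\E_{ij}=\chi_i\psi_j$ realises \eqref{eq:gl}, with $*$ acting as Hermitian conjugation.

The state $f_1^\dagger\cdots f_k^\dagger|0\ra$ is annihilated by $\chi_i$ for the first $\gp+k$ indices $i$, and by $\psi_j$ for all later indices $j$. If $i<j$, one of the two factors of $\E_{ij}=\chi_i\psi_j=\pm\psi_j\chi_i$ therefore annihilates it. So it is a highest-weight vector, and its weight
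\begin{equation}\label{eq:doubleton}
\varpi_k=[-1\,;\ \underbrace{1,\ldots,1}_{k},0,\ldots,0\,;\ 0]
\end{equation}
is unitary.

\subsection{The general weight}

The weight \eqref{eq:weight} splits as
\begin{equation}\label{eq:split}
\Lambda=[-\mu_L^\gp-\beta_L,\ldots,-\mu_L^1-\beta_L;0;0]+\sum_{k=1}^{\gm-1}(\tau_k-\tau_{k+1})\,\varpi_k+[0;0;\mu_R^1+\beta_R,\ldots,\mu_R^\gq+\beta_R]\,.
\end{equation}
Suppose that $(\mu_L,\beta_L)$ and $(\mu_R,\beta_R)$ are admissible. The last term is unitary by Corollary~\ref{co:chiral}. The first is the mirror image of a weight of $\gl(\gq|\gm|\gp)$ which is unitary by the same corollary. The middle term is a sum of weights \eqref{eq:doubleton}. By Section~\ref{sec:sums}, $\Lambda$ is unitary, and so it is the highest weight of an irreducible unitary representation.

Conversely, by Propositions~\ref{pr:hw} and~\ref{pr:nec}, every irreducible unitary representation has a unique highest weight, is determined by it, and has admissible labels. This proves the theorem of G\"unaydin and Volin.

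\begin{theorem}\label{th:main}
Let $\gm\geq1$ and $\gp+\gq\geq1$. The equivalence classes of irreducible unitary representations of the $*$-algebra $\su(\gp,\gq|\gm)$ are in bijection with the tuples $[\mu_L,\tau,\mu_R;\beta_L,\beta_R]$ in which $\mu_L,\tau,\mu_R$ are proper partitions of lengths $\gp,\gm,\gq$, and $\beta_L,\beta_R$ are real numbers such that
\begin{align*}
\beta_L&\geq h_{\mu_L}\,,\quad\text{with }\beta_L\in\ZZ\text{ if }\beta_L\leq\gp-1\,,\\
\beta_R&\geq h_{\mu_R}\,,\quad\text{with }\beta_R\in\ZZ\text{ if }\beta_R\leq\gq-1\,.
\end{align*}
In the $\su(\gp,\!|\gm|\gq)$ grading, each of these representations is of highest-weight type, with highest weight \eqref{eq:weight}. For $\gp=0$ or $\gq=0$ the corresponding pair $(\mu,\beta)$ and its condition are omitted.
\end{theorem}

\paragraph{Oscillator labels.} In \cite{GV} the second summand of \eqref{eq:weight} is written as $[-P-\gamma_L;|{\bf F}_{\!\Delta}|;\gamma_R]$. Adding the shift $[t;-t;t]$ with $t=|{\bf F}_{\!\Delta}|$ brings it to our form, with
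\[
\beta_L=\gamma_L+P-|{\bf F}_{\!\Delta}|-\tau_1\,,\qquad \beta_R=\gamma_R+|{\bf F}_{\!\Delta}|\,.
\]
So our labels coincide with theirs, and the representation depends on $\gamma_L,\gamma_R,|{\bf F}_{\!\Delta}|,P$ only through these two combinations.

\paragraph{Projective case.} For $\gm=\gp+\gq$, a representation descends to $\psu(\gp,\gq|\gm)$ exactly when the central element $\sum_i\E_{ii}$ vanishes on it. By \eqref{eq:weight} this means $|\tau|+|\mu_R|+\gq\beta_R=|\mu_L|+\gp(\beta_L+\tau_1)$.

\section{\label{sec:concl}Conclusions and discussion}

The sufficiency part of Theorem~\ref{th:main} rests on two steps: the splitting \eqref{eq:split} and the induction in Proposition~\ref{pr:norm}. To our knowledge this route to the theorem is new. Several of its ingredients are not, and we now describe their origin and compare the proof with the existing ones.

{\it Highest weights and necessary conditions.} The use of \eqref{eq:H} to produce a highest weight is in \cite{FN} and \cite{GV}. We apply it to the compact roots as well, which avoids any finiteness assumption. The vectors $v_k$ of Proposition~\ref{pr:nec} are those produced by the duality transformations of \cite{GV} along one column of their weight lattice. The map \eqref{eq:mirror} is their outer automorphism followed by a reversal of the indices.

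{\it Sufficient conditions.} The proof in \cite{GV} builds a deformed Fock module, decomposes it under a Howe dual pair, proves its irreducibility with the Capelli identity, and finds a positive subspace by continuity in the deformation parameter. Each representation is then placed in that subspace by a choice of colours. The proof in \cite{GPRZ} develops a unitarity criterion from a quadratic invariant, and draws on the compact classification \cite{GZ} and on Howe duality for superalgebras \cite{CLZ}. The criterion in \cite{S} takes the unitarity of the even highest-weight module as an input, and for $\gp\gq\neq0$ this is the subject of \cite{EHW,J83}. It also needs the Dirac operator and control of the even composition factors at atypical weights. In the present proof, Section~\ref{sec:chiral} and the splitting replace all of these. Shortening needs no separate theory, since it is the vanishing of one factor of \eqref{eq:c}. The combinations of long and short behaviour on the two sides need not be distinguished either, because the two sides lie in different tensor factors.

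{\it Tensor products and the norm formula.} Adding unitary highest weights by means of tensor products is a classical device, see e.g.\ \cite{J83}. Formula \eqref{eq:star} is a matrix version of the Dyson realisation \cite{D}. Comparing an invariant form with a Fock form is the idea behind the $K$-matrix of vector coherent state theory \cite{R}, which was applied to $\gl(\gm|\gn)$ in \cite{LR}. It also underlies the norm formulae for scalar holomorphic representations of {\O}rsted \cite{O} and of Faraut and Kor\'anyi \cite{FK}. The closest result to Proposition~\ref{pr:norm} is \cite[Theorem 1.2]{N}, which treats $\gm=0$. It is stated for holomorphic functions, where the ratio of the two forms appears as $1/c(d)$. The induction given here needs neither integrals nor branching rules, and by \eqref{eq:sign} it applies to Grassmann variables without change.

{\it The case $\gm=0$.} Sections~\ref{sec:sums} and~\ref{sec:chiral} do not use $\gm\geq1$. For $\su(\gp,\gq)$ only the sum $\beta=\beta_L+\beta_R$ matters, and \eqref{eq:split} gives unitarity for all integers $\beta\geq h_{\mu_L}+h_{\mu_R}$ and all real $\beta\geq\min(\gp+h_{\mu_R},\gq+h_{\mu_L})-1$. This is the existence half of the classification \cite{EHW,J83} for $\su(\gp,\gq)$, which thus comes out as a by-product.

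\appendix
\section{The superconformal algebra in four dimensions}

Let $\gp=\gq=2$ and $(\mu_R,\beta_R)=((n,0),\beta)$, so that $n/2$ is one of the two spins. In terms of the rising factorial $(y)_k=y(y+1)\cdots(y+k-1)$, formula \eqref{eq:c} reads
\[
c(d)=(\beta+n)_{d_1}\,(\beta-1)_{d_2}\,,
\]
and dominance means $d_2\leq d_1+n$. For $\beta>1$ all these numbers are positive. For $\beta=1$ the $\gl(2)$-types with $d_2>0$ are null, which is semi-shortening. For $\beta=n=0$ every type with $d\neq0$ is null, so the right chiral factor is trivial, which is BPS shortening. The same three cases occur independently on the left, in agreement with \cite{DP} and \cite[Appendix C]{GV}.

As a check, for $a\in F$ the vector $x_{2a}x_{1a}v\in M_\nu$ is $\gl(2)$-highest, with $d=(1,1)$ and Fock norm one. Proposition~\ref{pr:norm} gives it the squared norm $(\beta+n)(\beta-1)$. The same value results from two steps of the computation \eqref{eq:chain}.

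\end{document}
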